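\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calU}{{\mathcal U}}
\newcommand{\calW}{{\mathcal W}}
\newcommand{\Ksep}{K^{\textup{sep}}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Jet}{Jet}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Spec}{Spec}
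\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Brauer-Manin obstruction at bounded level]{The Brauer-Manin obstruction at bounded level for nonisotrivial curves over global function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rational points of a nonisotrivial curve of genus $g\ge2$ over a global field of characteristic $p$ are shown to be cut out exactly by one \'etale descent, of degree depending only on $g$ and $p$, followed by the Brauer classes killed by $p^{e+1}$. Here $p^e$ is the inseparable degree of the map to the moduli stack, and the exponent is optimal. We also determine when classes of bounded order on the curve itself suffice.
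\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a global function field of characteristic $p$ and let $X/K$ be a nonisotrivial curve of genus $g\ge 2$. (Curves are smooth, projective and geometrically connected.) Creutz and Voloch \cite[Theorem 1.1]{CV} proved that $X(\A_K)^{\Br}=X(K)$, using Brauer classes of unbounded order. We show that, on one explicit \'etale covering, the classes killed by an explicit power of $p$ are enough.

Write $X(\A_K)^{\Br[N]}$ for the set of adelic points orthogonal to the $N$-torsion of $\Br(X)$. Let $e(X)$ be the supremum of the integers $n\ge0$ such that $X_{\Ksep}$ descends to the subfield $(\Ksep)^{p^n}$. It is finite because $X$ is nonisotrivial, and it is $0$ exactly when the Kodaira-Spencer class of $X$ is nonzero. Let $m$ be any positive integer such that
\begin{equation}\label{eq:m}
	p\nmid m\qquad\text{and}\qquad m^2>4g^2(g+1)p^g\,.
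\end{equation}
The $m$-coverings of $X$ are the twists of the covering given by multiplication by $m$ on the Jacobian (Definition~\ref{def:cov}).

\begin{Theorem}\label{thm:BM}
	Let $X$ be a nonisotrivial curve of genus $g\ge2$ over a global function field $K$, let $e=e(X)$, and let $m$ satisfy~\eqref{eq:m}. Then $Y(\A_K)^{\Br[p^{e+1}]}=Y(K)$ for every $m$-covering $\pi:Y\to X$. Consequently,
	\[
		X(K)=\bigcup_{\pi:Y\to X}\pi\left(Y(\A_K)^{\Br[p^{e+1}]}\right)\,,
	\]
	the union being over the $m$-coverings of $X$.
\end{Theorem}

The level does not depend on the genus or constant field of $K$, nor on the height, reduction or Mordell-Weil rank of $X$. For all $g,p,m$ and $e$, the theorem becomes false if $p^{e+1}$ is replaced by an integer that it does not divide (Proposition~\ref{prop:sharp}). Behind it is a statement about descent which holds over any field, and in which a single completion suffices.

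\begin{Theorem}\label{thm:descent}
	Let $K$ be any field of characteristic $p$ and let $X/K$ be a curve of genus $g\ge2$ with $e=e(X)<\infty$. Let $Y\to X$ be an $m$-covering with $m$ as in~\eqref{eq:m}, and let $L/K$ be a separable extension, not necessarily algebraic.
	\begin{enumerate}
		\item The map $Y(L)\to\Pic(Y_L)/p^{e+1}\Pic(Y_L)$ is injective.
		\item If $W\to Y$ is a $p^{e+1}$-covering with $W(L)\ne\emptyset$, then the image of $W(L)$ in $Y(L)$ is a single point, and this point is $K$-rational.
	\end{enumerate}
\end{Theorem}

It is natural to ask whether the \'etale covering can be left out. For most curves it can. The precise meaning of `general' below, an open condition on the $(p-1)$-jet of the moduli point, is given after Proposition~\ref{prop:general}.

\begin{Theorem}\label{thm:general}
	Suppose $(g-2)(p-1)>2$. A general curve $X$ of genus $g$ over a global function field $K$ of characteristic $p$ satisfies $X(\A_K)^{\Br[p]}=X(K)$.
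\end{Theorem}

For arbitrary curves it cannot, and we determine the exceptions.

\begin{Theorem}\label{thm:criterion}
	Let $X$ be a nonisotrivial curve of genus at least $2$ over a global function field $K$, with Jacobian $J$. For $P\in X(K)$ the set
	\[
		Z_P=\Big\{Q\in X(\Ksep)\;:\;Q-P\in\bigcap_{n\ge1}p^nJ(\Ksep)\Big\}
	\]
	is finite, and so defines a finite \'etale subscheme of $X$. There is an $N$ such that $X(\A_K)^{\Br[N]}\subset\bigcup_{P\in X(K)}Z_P(\A_K)$. There is an $N$ such that $X(\A_K)^{\Br[N]}=X(K)$ if and only if $Z_P=\{P\}$ for all $P\in X(K)$.
\end{Theorem}

For example, if $p$ is odd and $X$ is hyperelliptic with a rational Weierstrass point, then $X(\A_K)^{\Br[N]}\neq X(K)$ for every $N$.

The equality $X(\A_K)^{\Br}=X(K)$ was first obtained, under hypotheses on the Jacobian, by Poonen and Voloch \cite{PV}. Those hypotheses were removed in \cite{CV}, and Creutz \cite{Creutz} has since treated subvarieties of abelian varieties without isotrivial quotient. Obstructions from the $d$-primary part of the Brauer group are studied in \cite{CVV}. For affine varieties, Harari and Voloch \cite{HV} showed that torsors of exponent $p$ suffice. The arguments of \cite{PV,CV} use $p$-power descent to confine an adelic point to a finite subscheme, and then the profinite Selmer group to select a point of that subscheme. We show instead that on $Y$ the subscheme is a single point. The theorem of \cite{CV} is used only in the proof of Theorem~\ref{thm:criterion}.

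The main new input is Proposition~\ref{prop:torelli}, an infinitesimal Torelli theorem for a single logarithmic differential on $Y$. We split the differential according to the characters of the covering group, interpolate the resulting conditions over the Jacobian, and count torsion points on a divisor. The last step follows Raynaud \cite{Raynaud}, and a related use of abelian coverings to detect deformations is due to Tamagawa \cite{Tamagawa}. Lemmas~\ref{lem:span} and~\ref{lem:generic} were suggested by the Fourier-Mukai theory of Cartier modules of Hacon and Patakfalvi \cite{HP} and Baudin \cite{Baudin}. The link between $p$-divisibility over $\Ksep$ and the Kodaira-Spencer map goes back to Voloch \cite{Voloch}, and Proposition~\ref{prop:finite} uses the jet space method of Buium and Voloch \cite{BV}. We do not know the optimal range of $m$, in particular whether the lower bound in~\eqref{eq:m} can be made independent of $p$.

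\section{Logarithmic differentials on abelian coverings}

\begin{Definition}\label{def:cov}
	Let $X$ be a curve over a field $K$, with Jacobian $J$. An \defi{$N$-covering} of $X$ is an fppf $J[N]$-torsor over $X$ which, over $\Ksep$, is the pullback of $[N]:J\to J$ along an embedding $x\mapsto x-a$ with $a\in\Pic^1(X_{\Ksep})$.
\end{Definition}

If $K$ is separably closed and $p\nmid m$, an $m$-covering is the maximal connected abelian \'etale covering of exponent $m$. For the rest of this section $k$ is algebraically closed of characteristic $p$ and $X/k$ has genus $g\ge2$. The canonical bundle of any curve is denoted by $\omega$.

\begin{Proposition}\label{prop:torelli}
	Let $\pi:Y\to X$ be an $m$-covering with $m$ as in~\eqref{eq:m}. Let $P'\ne Q'$ be points of $Y$ and let $h\in k(Y)^\times$ satisfy $\divv(h)\equiv P'-Q'\pmod p$. Put $\eta=dh/h$ and let $D$ be the reduced divisor with support $\{\pi(P'),\pi(Q')\}$. Then the map
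	\[
		\HH^0(Y,\omega)\to\HH^0(X,\omega^2(D))\,,\qquad w\mapsto\Tr_{Y/X}(\eta w)
	\]
	is surjective.
\end{Proposition}

We prove this after a series of lemmas. Put $X_i=X^{(p^i)}$ and $J_i=\Pic^0(X_i)$, and use the same letter for a divisor on $X$ and its base change to $X_i$. Let $F:X_i\to X_{i+1}$ be the relative Frobenius and let $V=F^*:J_{i+1}\to J_i$. Writing $\Theta$ for the principal polarizations and $\equiv$ for numerical equivalence, we have $V^*\Theta\equiv p\Theta$. For $q=p^r$ we identify $F^{r*}\omega$ with $\omega^q$.

For a reduced divisor $D$, the relative Cartier operator $C:F_*\omega(D)\to\omega(D)$ is $\calO_{X_{i+1}}$-linear and preserves residues. It is dual to the inclusion $\calO(-D)\to F_*\calO(-D)$. It commutes with \'etale pullback and sends a form $dh/h$ on $X_i$ to its base change to $X_{i+1}$. We also write $C$ for its twists by line bundles on $X_{i+1}$, over any extension of $k$.

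\begin{Lemma}\label{lem:Frob}
	Let $D$ and $B$ be disjoint effective divisors on $X$, possibly zero, with $D$ reduced. For all large $q=p^r$, and for all $r$ if $B=0$, the Frobenius map $\HH^1(X_r,\omega^{-1}(-D))\to\HH^1(X,\omega^{-q}(B-D))$ is injective. Equivalently, the map
	\[
		C^r:\HH^0(X,\omega^{q+1}(D-B))\to\HH^0(X_r,\omega^2(D))
	\]
	is surjective.
\end{Lemma}

\begin{proof}
	Let $\calG_i$ be the pullback of $\omega_{X_r}^{-1}$ to $X_i$, for $i\le r$. The exterior derivative embeds the cokernel of $\calO_{X_{i+1}}(-D)\to F_*\calO_{X_i}(-D)$ in $F_*\omega$. For $i<r$ the bundle $\omega\otimes\calG_i$ has negative degree, so $\HH^1(X_{i+1},\calG_{i+1}(-D))\to\HH^1(X_i,\calG_i(-D))$ is injective. This settles the case $B=0$.

	In general fix $a\ge1$ with $p^a>\deg B$. In a local parameter one sees that the map $\calO_{X_a}(-D)\to F^a_*\calO_X(B-D)$ vanishes at no point, so its cokernel $\mathcal Q$ is a vector bundle. As $r$ grows the degree of $\calG_a$ tends to $-\infty$, so eventually $\HH^0(X_a,\mathcal Q\otimes\calG_a)=0$. Then $\HH^1(X_a,\calG_a(-D))\to\HH^1(X,\calG_0(B-D))$ is injective too.
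\end{proof}

\begin{Lemma}\label{lem:span}
	Let $E\supset k$ be a field and let $M\in J_0(E)$ be nontrivial. Let $\Spec R$ be the fibre of $V^r:J_r\to J_0$ above $M$ and let $\calL$ be the tautological line bundle on $X_{r,R}$, so that $F^{r*}\calL\simeq M\otimes_ER$. Then, with $q=p^r$, the image of
	\[
		F^{r*}:\HH^0(X_{r,R},\omega\otimes\calL^{-1})\to\HH^0(X_E,\omega^q\otimes M^{-1})\otimes_ER
	\]
	is not contained in $S\otimes_ER$ for any proper subspace $S$ of $\HH^0(X_E,\omega^q\otimes M^{-1})$.
\end{Lemma}

\begin{proof}
	Extending scalars, we may assume $E=k$. Embed $X$ in its Albanese variety $A$, let $\Phi:A\to A^{(q)}$ be the relative Frobenius, and let $Z=\Phi^{-1}(X_r)$, a nilpotent thickening of $X$. The isogeny dual to $\Phi$ is $V^r$. By the duality of isogenies \cite[(3.4)]{Mukai}, the direct image on $A^{(q)}$ of the Poincar\'e bundle on $A^{(q)}\times\ker V^r$ is $\Phi_*\calO_A$, and applying $[-1]$ gives the same for its inverse. Hence, choosing $L\in J_r(k)$ with $V^rL=M$, the direct image $\calW$ of $\calL^{-1}$ on $X_r$ is isomorphic to $L^{-1}\otimes\Phi_*\calO_Z$.

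	Restriction from $Z$ to $X$ now gives a surjection $\psi:\calW\to F^r_*M^{-1}$. Its adjoint $F^{r*}\calW=M^{-1}\otimes R\to M^{-1}$ is given by a linear form $\phi$ on $R$. So the map which $\psi$ induces on $\HH^0(X_r,\omega\otimes\calW)$ is $(1\otimes\phi)\circ F^{r*}$, and it suffices to prove that this is surjective. We show that $\HH^1(X_r,\omega\otimes\ker\psi)=0$.

	For a vector bundle $\calG$ let $\bigoplus_jT^j(\calG)$ be the quotient of $\Sym\calG$ by the $q$-th powers of the local sections of $\calG$. Take $\calG$ to be the conormal bundle of $X$ in $A$. It is a subbundle of $\calO_X^{g}$ of rank $g-1$ and determinant $\omega^{-1}$. The ideal of $Z$ is generated by the $q$-th powers of local equations for $X$. So the filtration by powers of the ideal of $X$ gives a filtration of $\omega\otimes\ker\psi$ with quotients
	\[
		F^r_*\big(T^j(\calG)\otimes\omega^q\otimes M^{-1}\big)\,,\qquad 1\le j\le t:=(g-1)(q-1)\,.
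	\]
	Multiplication pairs $T^j(\calG)$ and $T^{t-j}(\calG)$ perfectly into $T^t(\calG)=(\det\calG)^{q-1}=\omega^{1-q}$. By Serre duality, $\HH^1$ of the displayed sheaf is therefore dual to $\HH^0(X,T^{t-j}(\calG)\otimes M)$. This vanishes, because $T^{t-j}(\calG)$ is a subbundle of the trivial bundle $T^{t-j}(\calO_X^g)$ and $\HH^0(X,M)=0$.
\end{proof}

For the next two lemmas fix a reduced divisor $D$ of degree $1$ or $2$, a point $P\in D$, and a linear form $\lambda$ on $\HH^0(X,\omega^2(D))$ such that
\begin{equation}\label{eq:lambda}
	\lambda\text{ does not vanish on }\HH^0(X,\omega^2(P))\,.
\end{equation}
Let $\lambda_i$ be its base change to $X_i$. Let $\calP_i$ be the Poincar\'e bundle on $X_i\times J_i$, rigidified along $P$, so that $(F\times1)^*\calP_{i+1}=(1\times V)^*\calP_i$. For a field $E\supset k$ and $L\in J_i(E)$ put
\begin{align*}
	H(L)&=\HH^0(X_{i,E},\omega(D)\otimes L)\,,\\
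	\Ann(L)&=\{u\in H(L)\;:\;\lambda_i(uw)=0\text{ for all }w\in\HH^0(X_{i,E},\omega\otimes L^{-1})\}\,.
\end{align*}
These spaces commute with extension of $E$, and $\dim H(L)=g-1+\deg D\le g+1$. For $i\ge1$ the Cartier operator gives an $E$-linear map $C:H(VL)\to H(L)$.

Let $E_i=k(J_i)$ and let $L_i\in J_i(E_i)$ be the generic point. We embed $E_i$ in $E_{i+1}$ by $V$, so that $VL_{i+1}=L_i$, and put $E_\infty=\bigcup_iE_i$. Extensions of scalars within this tower are omitted from the notation.

\begin{Lemma}\label{lem:generic}
	If $u\in H(L_0)\otimes_{E_0}E_g$ satisfies $C^iu\in\Ann(L_i)$ for $0\le i\le g$, then $u$ has residue $0$ at $P$.
\end{Lemma}

\begin{proof}
	First suppose that $u$ is defined over $E_0$ and that $C^ru\in\Ann(L_r)$ for all $r\ge0$. Assume its residue at $P$ is nonzero. Then the divisor of zeros $B$ of $u$, as a section of $\omega(D)\otimes L_0$, does not contain $P$. With $q=p^r$, consider the $E_0$-linear form
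	\[
		z\mapsto\lambda_r(C^r(uz))\qquad\text{on }\HH^0(X_{E_0},\omega^q\otimes L_0^{-1})\,.
	\]
	Its extension to $E_r$ kills $F^{r*}w$ for all $w\in\HH^0(X_{r,E_r},\omega\otimes L_r^{-1})$, since $C^r(u\cdot F^{r*}w)=C^r(u)w$. The fibre of $V^r$ above $L_0$ is $\Spec E_r$, so the form is zero by Lemma~\ref{lem:span}. Thus $\lambda_r\circ C^r$ vanishes on $\HH^0(\omega^{q+1}(D-B))$, which contains $\HH^0(\omega^{q+1}(P-B))$. For large $r$, Lemma~\ref{lem:Frob} (over an algebraic closure of $E_0$) shows that $\lambda_r$ vanishes on $\HH^0(X_r,\omega^2(P))$. This contradicts~\eqref{eq:lambda}.

	We reduce the lemma to this case. For $i\ge0$ and $r\ge-1$ let
	\[
		\Lambda^i_r=\{y\in H(L_i)\otimes_{E_i}E_\infty\;:\;C^jy\in\Ann(L_{i+j})\text{ for }0\le j\le r\}\,.
	\]
	These spaces decrease with $r$, and $\Lambda^i_{r+1}=\Lambda^i_0\cap C^{-1}(\Lambda^{i+1}_r)$. The dimension $d_r$ of $\Lambda^i_r$ is independent of $i$, because $(X_i,D,\lambda_i)$ is the base change of $(X,D,\lambda)$ by an automorphism of $k$. If $d_r=d_{r-1}$, then $\Lambda^{i+1}_r=\Lambda^{i+1}_{r-1}$ and the recursion gives $d_{r+1}=d_r$. As $d_{-1}\le g+1$, it follows that $d_r=d_g$ for all $r\ge g$.

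	The element $u$ of the statement lies in $\Lambda^0_g$, hence in every $\Lambda^0_r$. So $C^gu\in H(L_g)$ is defined over $E_g$ and satisfies $C^r(C^gu)\in\Ann(L_{g+r})$ for all $r\ge0$. The first paragraph, applied to $X_g$, shows that $C^gu$ has residue $0$ at $P$. Then so does $u$.
\end{proof}

\begin{Lemma}\label{lem:divisor}
	There is an effective divisor $\Delta\equiv c\Theta$ on $J_g$, with $c\le2(g+1)p^g$, having the following property. If $L\in J_g(k)$ is not on $\Delta$ and $u\in H(V^gL)$ satisfies $C^iu\in\Ann(V^{g-i}L)$ for $0\le i\le g$, then $u$ has residue $0$ at $P$.
\end{Lemma}

\begin{proof}
	Write $\pr$ for projection to a Jacobian factor. We claim that if $\calG$ is a line bundle of degree $a\ge g$ on $X_i$, then the generic fibre of $\pr_*(\calG\otimes\calP_i)$ is spanned by invertible subsheaves of class $-\Theta$. Suppose $a=g$. Then the direct image is reflexive of rank $1$, hence invertible. The first higher direct image is supported on the special classes, which have codimension $2$. So the direct image equals the determinant of cohomology, whose class is $-\Theta$. In general choose distinct points $x_0,\dots,x_{a-g}$. For generic $L$ the bundle $\calG(-\sum_jx_j)\otimes L$ has degree $g-1$ and no sections, so evaluation at the $x_j$ is an isomorphism on $\HH^0(\calG\otimes L)$. This space is thus spanned by the sections of the bundles $\calG(-\sum_{j\ne l}x_j)\otimes L$ of degree $g$, which proves the claim.

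	For $0\le i\le g$ let $\calL_i=(1\times V^{g-i})^*\calP_i$ on $X_i\times J_g$, and put
	\[
		\calH=\pr_*(\omega(D)\otimes\calL_0)\,,\qquad\calH_i'=\pr_*(\omega\otimes\calL_i^{-1})\,.
	\]
	The sheaf $\calH$ is a vector bundle with fibre $H(V^gL)$ at $L$. Pull the claim back along the flat maps $\pm V^{g-i}$, noting that $2g-2\ge g$. We find that the generic fibres of $\calH$ and the $\calH'_i$ are spanned by invertible subsheaves of class $-p^j\Theta$ with $0\le j\le g$. Each such subsheaf $\calW\subset\calH'_i$ defines a map
	\[
		\calH\to\calW^{-1}\,,\qquad u\mapsto\big(w\mapsto\lambda_i(C^i(u)w)\big)\,.
	\]
	Choose a maximal generically independent family of these maps, and let $\ell:\calH\to\bigoplus_{b=1}^\rho\calW_b^{-1}$ be their sum. Then $\rho\le g+1$, and the generic fibre of $\ker\ell$ consists of the elements $u$ of Lemma~\ref{lem:generic}. Choose subsheaves $\calU_1,\dots,\calU_\rho\subset\calH$ of the above kind such that $\bigoplus\calU_b\to\bigoplus\calW_b^{-1}$ is generically an isomorphism. The divisor $\Delta$ of its determinant has class $c\Theta$ with $c\le2\rho p^g$.

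	Away from $\Delta$ the map $\ell$ is surjective, so its kernel is a subbundle of $\calH$. The residue at $P$ vanishes on the generic fibre of this subbundle by Lemma~\ref{lem:generic}, and hence on all of its fibres. Any $u$ as in the statement lies in the fibre at $L$.
\end{proof}

\begin{Lemma}\label{lem:count}
	Let $J$ be the Jacobian of a curve $X/k$ of genus $g$. If $p\nmid m$, an effective divisor $\Delta\equiv c\Theta$ on $J$ contains at most $cg^2m^{2g-2}$ points of $J[m]$.
\end{Lemma}

\begin{proof}
	The sum of the translates of $\Delta$ by $J[m]$ is $[m]^*\Delta'$ for an effective divisor $\Delta'\equiv cm^{2g-2}\Theta$. As $[m]$ is \'etale, the multiplicity of $\Delta'$ at $0$ is at least $\#(\Delta\cap J[m])$. Pulling back by a sum map $X^g\to J$ does not lower multiplicities, and gives a divisor of degree $d=cgm^{2g-2}$ in each variable. An effective divisor on $X^n$ of degree at most $d$ in each variable has multiplicity at most $nd$ at any point $(x_1,\dots,x_n)$. Indeed, it contains $\{x_1\}\times X^{n-1}$ at most $d$ times, and one can restrict the remainder to this slice and use induction.
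\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:torelli}]
	Suppose $\lambda\ne0$ is a linear form vanishing on the image. By Riemann-Roch the spaces $\HH^0(\omega^2(P))$ with $P\in D$ span $\HH^0(\omega^2(D))$, so~\eqref{eq:lambda} holds for some $P\in D$.

	Let $G$ be the Galois group of $\pi$ and let $\pi_i:Y_i\to X_i$ be its base change. Decompose $\pi_{i*}\calO_{Y_i}=\bigoplus_\chi L_{i,\chi}$ according to the characters $\chi:G\to k^\times$. Then $\chi\mapsto L_{i,\chi}$ is a bijection onto $J_i[m]$. Since $\pi$ is \'etale, $Y_i=Y_{i+1}\times_{X_{i+1}}X_i$, and so $VL_{i+1,\chi}=L_{i,\chi}$. Write the base change of $\eta$ to $Y_i$ as $\eta_i=\sum_\chi\eta_{i,\chi}$ with $\eta_{i,\chi}\in H(L_{i,\chi})$. From $C^i\eta=\eta_i$ we get $C^i\eta_{0,\chi}=\eta_{i,\chi}$. For $w\in\HH^0(X_i,\omega\otimes L_{i,\chi}^{-1})\subset\HH^0(Y_i,\omega)$ we have $\Tr(\eta_iw)=m^{2g}\eta_{i,\chi}w$, and $\lambda_i$ kills this. Hence
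	\[
		C^i\eta_{0,\chi}\in\Ann(V^{g-i}L_{g,\chi})\qquad\text{for all $\chi$ and }0\le i\le g\,.
	\]

	The form $\eta$ has residues $1$ and $-1$ at $P'$ and $Q'$, and no other poles. If only one of these points lies above $P$, then every $\eta_{0,\chi}$ has nonzero residue at $P$. If both do, say $Q'=\sigma P'$ with $1\ne\sigma\in G$, then this holds whenever $\chi(\sigma)\ne1$. In either case at least half of the points of $J_g[m]$ lie on the divisor $\Delta$ of Lemma~\ref{lem:divisor}. By Lemma~\ref{lem:count},
	\[
		\tfrac12m^{2g}\le2(g+1)p^g\cdot g^2m^{2g-2}\,,
	\]
	which contradicts~\eqref{eq:m}.
\end{proof}

\section{Points congruent modulo $p^n$ over separably closed fields}

In this section $K$ is any field of characteristic $p$ and all curves have genus at least $2$.

\begin{Definition}
	Let $Y/K$ be a curve with Jacobian $J$. An integer $N$ \defi{separates the points of} $Y$ if, for every separably closed field $\Omega$ which is a separable extension of $K$, no two distinct points of $Y(\Omega)$ differ by an element of $NJ(\Omega)$.
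\end{Definition}

\begin{Proposition}\label{prop:sep}
	Let $X/K$ be a curve of genus $g$ with $e=e(X)<\infty$, and let $Y\to X$ be an $m$-covering with $m$ as in~\eqref{eq:m}. Then $p^{e+1}$ separates the points of $Y$.
\end{Proposition}

Let $k$ be separably closed, let $X/k$ be a curve, and let $D$ be a sum of $s\ge0$ distinct marked $k$-points. A derivation $\delta$ of $k$ extends, on the members of a suitable open cover, to derivations $\delta_i$ of $\calO_X$ preserving the ideal of $D$. The differences $\delta_i-\delta_j$ define the Kodaira-Spencer class $\kappa(\delta)\in\HH^1(X,\omega^{-1}(-D))$. Fix an \'etale surjection $U\to\calM_{g,s}$ from a smooth affine $\F_p$-scheme to the moduli stack. Then $(X,D)$ is represented by some $x\in U(k)$, and $\kappa(\delta)$ is, up to sign, the tangent vector $\delta\circ x^*:\calO(U)\to k$ to $U$ at $x$.

\begin{Lemma}\label{lem:moduli}
	The pair $(X,D)$ descends to a separably closed subfield $k'\subset k$ if and only if $x\in U(k')$. It descends to $k^p$ if and only if $\kappa(\delta)=0$ for all $\delta$.
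\end{Lemma}

\begin{proof}
	If $(X,D)$ descends to $k'$, then $x$ lifts to $U\times_{\calM_{g,s}}\Spec k'$, which is a disjoint union of copies of $\Spec k'$. The converse is clear. The second statement follows because the common kernel of the derivations of $k$ is $k^p$.
\end{proof}

For a separably closed separable extension $\Omega/K$ we have $\Omega^{p^n}\cap\Ksep=(\Ksep)^{p^n}$, so the lemma shows that $e(X_\Omega)=e(X)$ for every curve $X/K$. If $K$ is finitely generated, then $\bigcap_n(\Ksep)^{p^n}=\overline{\F}_p$, so $e(X)<\infty$ whenever $X$ is nonisotrivial. We also note that for an abelian variety $A$ over $k^p$,
\begin{equation}\label{eq:pA}
	pA(k)\subset A(k^p)\,,
\end{equation}
because $[p]$ factors through the relative Frobenius.

\begin{Lemma}\label{lem:KS}
	Let $\pi:Y\to X$ be an \'etale morphism of curves over $k$. Let $P',Q'\in Y(k)$ lie above $D$, let $h\in k(Y)^\times$ satisfy $\divv(h)\equiv P'-Q'\pmod p$, and put $\eta=dh/h$. Then $\pi^*\kappa(\delta)\cup\eta=0$ in $\HH^1(Y,\calO_Y)$ for every $\delta$.
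\end{Lemma}

\begin{proof}
	The $\delta_i$ lift uniquely along $\pi$, and the lifts preserve the ideals of $P'$ and $Q'$. Locally $h$ is the product of a unit, a $p$-th power and a power of a local equation for $P'$ or $Q'$. So $\delta_i(h)/h$ is regular wherever $\delta_i$ is defined. The cup product is represented by $\delta_i(h)/h-\delta_j(h)/h$, which is therefore a coboundary.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sep}]
	Since $e(X_\Omega)=e$, it suffices to prove the following for curves of genus $g$ over any separably closed field $k$: if an $m$-covering $\pi:Y\to X$ has distinct $k$-points $P',Q'$ with $P'-Q'\in p^n\Jac(Y)(k)$, then $X$ descends to $k^{p^n}$. We use induction on $n$, the case $n=0$ being trivial.

	Let $n\ge1$. There is an $h\in k(Y)^\times$ with $\divv(h)\equiv P'-Q'\pmod p$. Let $\eta$ and $D$ be as in Proposition~\ref{prop:torelli}. For any derivation $\delta$ and any $w\in\HH^0(Y,\omega)$, the Serre duality pairings satisfy
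	\[
		\langle\kappa(\delta),\Tr(\eta w)\rangle_X=\langle\pi^*\kappa(\delta),\eta w\rangle_Y=\langle\pi^*\kappa(\delta)\cup\eta,w\rangle_Y=0
	\]
	by Lemma~\ref{lem:KS}. Proposition~\ref{prop:torelli}, applied over $\overline k$, gives $\kappa(\delta)=0$. By Lemma~\ref{lem:moduli}, $X=X'_k$ for a curve $X'/k^p$ on which the points of $D$ are rational. Since $k^p$ is separably closed, $Y$ is the base change of an $m$-covering $Y'\to X'$ and $P',Q'\in Y'(k^p)$. By~\eqref{eq:pA} we have $P'-Q'\in p^{n-1}\Jac(Y')(k^p)$, and the induction hypothesis applies to $X'$.
\end{proof}

We turn to the curve $X$ itself. Take $U\to\calM_g$ as above, with $s=0$. Let $\Jet(U)$ be the scheme whose $R$-points are $U(R[\epsilon]/(\epsilon^p))$. It is smooth of pure dimension $p(3g-3)$. A derivation $\delta$ of a field $k$ defines a ring homomorphism
\[
	\tau:k\to k[\epsilon]/(\epsilon^p)\,,\qquad a\mapsto\sum_{i<p}\delta^i(a)\epsilon^i/i!\,,
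\]
and so attaches to $x\in U(k)$ a jet $j_\delta(x)\in\Jet(U)(k)$.

\begin{Proposition}\label{prop:general}
	Suppose $(g-2)(p-1)>2$. There is a dense open subscheme $O\subset\Jet(U)$ with the following property. If $X/K$ is represented by $x\in U(\Ksep)$ and $j_\delta(x)\in O$ for some derivation $\delta$ of $K$, then $p$ separates the points of $X$.
\end{Proposition}

We call such curves \defi{general}. They exist over global function fields, and their jets are Zariski dense in $\Jet(U)$. Indeed, in \'etale coordinates a closed point of $O$ is given by polynomials in $\epsilon$ over a finite field $\F$. Replacing $\epsilon$ by a variable $t$ gives a point $x$ of $U$ over a finite separable extension of $\F(t)$, and $j_{d/dt}(x)$ specializes to the given point above $t=0$.

\begin{proof}
	The ordinary locus of $U$ is open and dense, and we replace $U$ by it. Let $S$ be the scheme of tuples $(x,P,Q,\eta)$, where $x\in U$, where $P\ne Q$ are points of the corresponding curve $X$, and where $\eta\in\HH^0(X,\omega(P+Q))$ has residues $1,-1$ and satisfies $C\eta=\eta^{(p)}$. The derivative of the last equation with respect to $\eta$ is the Cartier operator on regular forms, which is bijective. So $S$ is \'etale over $\calM_{g,2}$. It is smooth of dimension $3g-1$, with tangent spaces $\HH^1(X,\omega^{-1}(-P-Q))$. Since $\eta\ne0$, cup product with $\eta$ maps each tangent space onto $\HH^1(X,\calO_X)$. The kernels form a subbundle of the tangent bundle, locally cut out by $g$ independent $1$-forms $\theta_1,\dots,\theta_g$.

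	Let $\Gamma\subset\Jet(S)$ consist of the jets $\gamma$ with $\theta_l(d\gamma/d\epsilon)\equiv0\pmod{\epsilon^{p-1}}$ for all $l$. Write $\gamma=\sum\gamma_i\epsilon^i$ in \'etale coordinates. For $1\le i\le p-1$, the coefficient of $\epsilon^{i-1}$ expresses $i\,\theta_l(\gamma_i)$ in terms of $\gamma_0,\dots,\gamma_{i-1}$. Hence
	\[
		\dim\Gamma\le3g-1+(p-1)(2g-1)<p(3g-3)\,,
	\]
	the last inequality being the hypothesis. Let $O$ be the complement of the closure of the image of $\Gamma$ in $\Jet(U)$.

	Suppose $P\ne Q$ in $X(\Omega)$ differ by an element of $p\Jac(X)(\Omega)$, with $\Omega$ separably closed and separable over $K$. Extend $\delta$ to $\Omega$, and choose $h$ with $\divv(h)\equiv P-Q\pmod p$. Then $y=(x,P,Q,dh/h)\in S(\Omega)$. By Lemma~\ref{lem:KS}, with $\pi$ the identity, the $\theta_l$ vanish on the tangent vector $\delta\circ y^*$. Since $\tau\circ\delta\equiv\frac{d}{d\epsilon}\circ\tau\pmod{\epsilon^{p-1}}$, it follows that $j_\delta(y)\in\Gamma$. So $j_\delta(x)\notin O$.
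\end{proof}

Without the generality assumption one still has finiteness. For $n=1$ this is essentially the result of \cite{BV}.

\begin{Proposition}\label{prop:finite}
	Let $k$ be separably closed with $[k:k^p]=p$, let $X/k$ be a curve with Jacobian $J$, and let $P\in X(k)$. If $Q-P\in p^nJ(k)$ for infinitely many $Q\in X(k)$, then $X$ descends to $k^{p^n}$.
\end{Proposition}

\begin{proof}
	We use induction and may assume $n\ge1$. Let $\delta$ span the derivations of $k$. For a smooth $k$-variety $Z$, let $Z^1\to Z$ be the torsor under the tangent bundle whose local sections are the extensions of $\delta$ to $\calO_Z$. This construction respects products and closed immersions, and there is a functorial lifting $\nabla:Z(k)\to Z^1(k)$. Embed $X$ in $J$ using $P$. The commutative group $J^1$ is an extension of $J$ by a vector group. Multiplication by $p$ on $J^1$ therefore factors through $J$, and its image $pJ^1$ is proper. The points $\nabla Q$ lie in $X^1\cap pJ^1$. So over $\overline k$ the surface $X^1$ contains a proper integral subscheme $\Sigma$ of dimension $1$, which necessarily dominates $X$.

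	Let $f:\Sigma'\to X_{\overline k}$ be the normalization in a normal closure of $\overline k(\Sigma)/\overline k(X)$. Any two $X$-morphisms $\Sigma'\to X^1$ differ by a section of $f^*\omega^{-1}$, so they coincide. Thus $\Sigma\to X_{\overline k}$ is purely inseparable, and the class $\kappa(\delta)$ of the torsor $X^1$ is killed by a power of Frobenius. By Lemma~\ref{lem:Frob} it is zero. So $X=X'_k$ for a curve $X'/k^p$, with Jacobian $J'$ say.

	Applying $\delta$ to coordinates now gives a homomorphism $J'(k)\to\operatorname{Lie}(J)$ with kernel $J'(k^p)$. By~\eqref{eq:pA}, the tangent vectors $\delta Q\in T_QX\subset\operatorname{Lie}(J)$ all equal $\delta P$. If this vector were nonzero, infinitely many points would have the same image under the canonical map. So it is zero, and $P$ and the $Q$ lie in $X'(k^p)$. By~\eqref{eq:pA} again, $Q-P\in p^{n-1}J'(k^p)$, and the induction hypothesis applies to $X'$.
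\end{proof}

\section{Adelic points orthogonal to Brauer classes of bounded order}

In this section $Y/K$ is a curve of genus at least $2$ with Jacobian $J$.

\begin{Proposition}\label{prop:adelic}
	Suppose $N$ separates the points of $Y$.
	\begin{enumerate}
		\item If $W\to Y$ is an $N$-covering and $L/K$ is a separable extension with $W(L)\ne\emptyset$, then the image of $W(L)$ is a single point of $Y(K)$.
		\item If $K$ is a global function field, then $Y(\A_K)^{\Br[N]}=Y(K)$.
	\end{enumerate}
\end{Proposition}

We use the following standard comparison between Brauer classes and descent.

\begin{Lemma}\label{lem:PT}
	Let $K$ be a global function field and let $P\in Y(K)$.
	\begin{enumerate}
		\item If $(P_v)_v\in Y(\A_K)^{\Br[N]}$, then there is a class $\xi\in\HH^1(K,J[N])$ whose restriction to each $K_v$ is the image of $P_v-P$ under $J(K_v)/NJ(K_v)\hookrightarrow\HH^1(K_v,J[N])$.
		\item If $(P_v)_v\in Y(\A_K)$ and $P_v-P\in NJ(K_v)$ for all $v$, then $(P_v)_v\in Y(\A_K)^{\Br[N]}$.
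	\end{enumerate}
\end{Lemma}

\begin{proof}
	Let $T\in\HH^1(Y,J[N])$ be the class of the $N$-covering defined by $P$, and let $G$ be the Cartier dual of $J[N]$. For $b\in\HH^1(K,G)$ we have $b\cup T\in\Br(Y)[N]$. The Poitou-Tate sequence
	\[
		\HH^1(K,J[N])\to{\prod_v}'\HH^1(K_v,J[N])\to\HH^1(K,G)^*
	\]
	in fppf cohomology is exact for every $N$ (\cite[4.11]{GA}, see also \cite{Ces}). Applying it to $(T(P_v))_v$ gives (1). For (2), evaluation of a Brauer class on divisors factors through $\Pic(Y_{K_v})$ \cite[Section 6.4]{CTS}, and $J(K_v)=\Pic^0(Y_{K_v})$ since $Y$ has a rational point. So a class killed by $N$ takes the same value at $P_v$ as at $P$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:adelic}]
	Let $L_1,L_2$ be separable extensions of $K$. Call $P_1\in Y(L_1)$ and $P_2\in Y(L_2)$ congruent if $P_1-P_2\in NJ(\Omega)$ for all $K$-embeddings of $L_1$ and $L_2$ in a separably closed field $\Omega$. We claim that congruent points are equal and $K$-rational. The ring $L_1\otimes_KL_2$ is geometrically reduced over $K$. So it embeds in the product of its localizations at minimal primes, and these are separable field extensions of $K$. Since $N$ separates points, $P_1$ and $P_2$ agree over each of these fields. They therefore lie in a common affine open subset, and $f(P_1)\otimes1=1\otimes f(P_2)$ for every regular function $f$ on it. This forces $f(P_1)=f(P_2)\in K$, as claimed.

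	The images of any two points of $W(L)$, equal or not, are congruent by Definition~\ref{def:cov}. This proves (1).

	For (2), let $(P_v)_v\in Y(\A_K)^{\Br[N]}$. The extensions $K_v/K$ are separable, so it suffices to show that $P_v$ and $P_{v'}$ are congruent for all $v,v'$. Choose a finite separable extension $L/K$ and a point $P\in Y(L)$. For $\alpha\in\Br(Y_L)[N]$ we have $\Cor(\alpha)\in\Br(Y)[N]$ and
	\[
		\sum_{w\mid v}\inv_w\alpha(P_v)=\inv_v\Cor(\alpha)(P_v)\,.
	\]
	So the image of $(P_v)_v$ lies in $Y_L(\A_L)^{\Br[N]}$, and Lemma~\ref{lem:PT} provides a class $\xi\in\HH^1(L,J[N])$. Given $K$-embeddings of $K_v$ and $K_{v'}$ in $\Omega$, choose also a $K$-embedding of $L$. These determine $L$-embeddings of $L_w$ and $L_{w'}$ in $\Omega$ for some $w\mid v$ and $w'\mid v'$. Both $P_v-P$ and $P_{v'}-P$ then map to the restriction of $\xi$ under $J(\Omega)/NJ(\Omega)\hookrightarrow\HH^1(\Omega,J[N])$. Hence $P_v-P_{v'}\in NJ(\Omega)$.
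\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorems~\ref{thm:BM} and~\ref{thm:descent}]
	By Proposition~\ref{prop:sep}, $p^{e+1}$ separates the points of $Y$. Taking $\Omega=L^{\textup{sep}}$ gives Theorem~\ref{thm:descent}(1). Proposition~\ref{prop:adelic} gives Theorem~\ref{thm:descent}(2) and, for $K$ global, the equality $Y(\A_K)^{\Br[p^{e+1}]}=Y(K)$. The formula for $X(K)$ follows, since each $P\in X(K)$ lifts to the $m$-covering defined by $x\mapsto x-P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
	Combine Propositions~\ref{prop:general} and~\ref{prop:adelic}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
	The sets $X(\A_K)^{\Br[N]}$ are compact and decrease as $N$ becomes more divisible. Their intersection is $X(K)$ by \cite[Theorem 1.1]{CV}. If $X(K)=\emptyset$, then one of them is empty and we are done. So assume $X(K)\neq\emptyset$ and embed $X$ in $J$ using a rational point.

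	For $P\in X(K)$ and $n>e(X)$, the set of $Q\in X(\Ksep)$ with $Q-P\in p^nJ(\Ksep)$ is finite by Proposition~\ref{prop:finite}. Hence $Z_P$ is finite, and so is $X(K)$ because $J(K)/p^nJ(K)$ is finite. We may thus fix $n$ such that this set equals $Z_P$ for every $P\in X(K)$. Suppose $Q\in X(K_v)$ and $Q-P=p^nR$ with $R\in J(K_v)$. The Zariski closure of $R$ in the $K$-scheme $[p^n]^{-1}(X-P)$ has function field contained in $K_v$, hence separable over $K$. Its $\Ksep$-points are therefore dense, and they map into $Z_P$ under $y\mapsto P+p^ny$. It follows that $Q\in Z_P(K_v)$.

	Consider the continuous map $\beta:X(\A_K)^{\Br[p^n]}\to\prod_vJ(K_v)/p^nJ(K_v)$, whose target is Hausdorff. We have just seen that $\beta^{-1}(\beta(P))\subset Z_P(\A_K)$ for $P\in X(K)$. By Lemma~\ref{lem:PT}(1) the image of $\beta$ lies in that of the $p^n$-Selmer group of $J$, which is finite \cite{Milne}. So the complement of $\beta^{-1}(\beta(X(K)))$ in $X(\A_K)^{\Br[p^n]}$ is compact. It does not meet $X(K)$, so it does not meet $X(\A_K)^{\Br[N]}$ for some multiple $N$ of $p^n$. For this $N$,
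	\[
		X(\A_K)^{\Br[N]}\subset\bigcup_{P\in X(K)}Z_P(\A_K)\,.
	\]
	If $Z_P=\{P\}$ for all $P$, the right side is $X(K)$.

	Conversely, suppose $Q\in Z_P$ with $Q\ne P$, and let $N\ge1$. The group $J(\Ksep)$ is divisible by all integers prime to $p$, so $Q-P=NR$ for some $R\in J(\Ksep)$. Choose a place $v$ which splits completely in $K(R)$. The adelic point equal to $Q$ at $v$ and to $P$ elsewhere is not rational, but it lies in $X(\A_K)^{\Br[N]}$ by Lemma~\ref{lem:PT}(2).
\end{proof}

Finally we show that the exponent in Theorem~\ref{thm:BM} cannot be lowered.

\begin{Proposition}\label{prop:sharp}
	Let $g\ge2$, $e\ge0$ and $p\nmid m$. There exist a global function field $K$ of characteristic $p$, a curve $X/K$ of genus $g$ with $e(X)=e$, and an $m$-covering $Y\to X$ such that $Y(\A_K)^{\Br[N]}$ is uncountable whenever $p^{e+1}\nmid N$.
\end{Proposition}

\begin{proof}
	The abelian \'etale coverings of the generic curve of genus $g$ are ordinary \cite{Zhang}. So the curves with ordinary $m$-covering form a dense open subset of $U$. Take the generic point of a one-dimensional subvariety of this set and make a finite separable extension. This gives a curve $X_0$ over a global function field $K_0$ with $e(X_0)=0$, an ordinary $m$-covering $Y_0\to X_0$, and a point $P\in Y_0(K_0)$. Let $K=K_0^{1/p^e}$ and let $Y\to X$ be the base change to $K$. Then $e(X)=e$ by Lemma~\ref{lem:moduli}.

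	Let $J=\Jac(Y_0)$, fix a place $v$, and let $K_{0,v}=K_v^{p^e}$ be the corresponding completion of $K_0$. Let $p^a$ be the exact power of $p$ dividing $N$, so that $a\le e$. As $J$ is ordinary, $[N]=\phi\circ F^a$ with $\phi:J^{(p^a)}\to J$ \'etale. Every $K_{0,v}$-point of $J^{(p^a)}$ lies in $F^a(J(K_v))$. So $NJ(K_v)$ contains the open subgroup $\phi(J^{(p^a)}(K_{0,v}))$ of $J(K_{0,v})$. Thus $Q-P\in NJ(K_v)$ for the uncountably many $Q\in Y_0(K_{0,v})$ near $P$. Now apply Lemma~\ref{lem:PT}(2) to the adelic points equal to $Q$ at $v$ and to $P$ elsewhere.
\end{proof}

\begin{Remark}
	Nonisotriviality cannot be dropped either. Suppose $Y/K$ and $P\in Y(K)$ are defined over the constant field. Any other point $Q\in Y(\overline{\F}_p)$ differs from $P$ by an element of the divisible group $\Jac(Y)(\overline{\F}_p)$. The last paragraph of the proof of Theorem~\ref{thm:criterion} then shows that $Y(\A_K)^{\Br[N]}\ne Y(K)$ for every $N$.
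\end{Remark}

\begin{thebibliography}{CVV18}

\bibitem[Bau25]{Baudin} J. Baudin, \emph{Generic vanishing theory in positive characteristic}, arXiv:2507.00771.

\bibitem[BV96]{BV} A. Buium and J. F. Voloch, \emph{Lang's conjecture in characteristic $p$: an explicit bound}, Compositio Math. \textbf{103} (1996), 1--6.

\bibitem[\v{C}es15]{Ces} K. \v{C}esnavi\v{c}ius, \emph{Poitou-Tate without restrictions on the order}, Math. Res. Lett. \textbf{22} (2015), 1621--1666.

\bibitem[CTS21]{CTS} J.-L. Colliot-Th\'el\`ene and A. N. Skorobogatov, \emph{The Brauer-Grothendieck group}, Springer, 2021.

\bibitem[Cre25]{Creutz} B. Creutz, \emph{Adelic Mordell-Lang and the Brauer-Manin obstruction}, arXiv:2510.25931.

\bibitem[CVV18]{CVV} B. Creutz, B. Viray and J. F. Voloch, \emph{The $d$-primary Brauer-Manin obstruction for curves}, Res. Number Theory \textbf{4} (2018); arXiv:1711.00569.

\bibitem[CV23]{CV} B. Creutz and J. F. Voloch, \emph{The Brauer-Manin obstruction for nonisotrivial curves over global function fields}, with an appendix by D. R\"ossler, arXiv:2308.13075.

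\bibitem[GA09]{GA} C. D. Gonz\'alez-Avil\'es, \emph{Arithmetic duality theorems for 1-motives over function fields}, J. Reine Angew. Math. \textbf{632} (2009), 203--231.

\bibitem[HP16]{HP} C. D. Hacon and Zs. Patakfalvi, \emph{Generic vanishing in characteristic $p>0$ and the characterization of ordinary abelian varieties}, Amer. J. Math. \textbf{138} (2016), 963--998.

\bibitem[HV13]{HV} D. Harari and J. F. Voloch, \emph{Descent obstructions and Brauer-Manin obstruction in positive characteristic}, J. Inst. Math. Jussieu \textbf{12} (2013), 545--551.

\bibitem[Mil70]{Milne} J. S. Milne, \emph{Elements of order $p$ in the Tate-\v{S}afarevi\v{c} group}, Bull. London Math. Soc. \textbf{2} (1970), 293--296.

\bibitem[Muk81]{Mukai} S. Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. \textbf{81} (1981), 153--175.

\bibitem[PV10]{PV} B. Poonen and J. F. Voloch, \emph{The Brauer-Manin obstruction for subvarieties of abelian varieties over function fields}, Ann. of Math. (2) \textbf{171} (2010), 511--532.

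\bibitem[Ray82]{Raynaud} M. Raynaud, \emph{Sections des fibr\'es vectoriels sur une courbe}, Bull. Soc. Math. France \textbf{110} (1982), 103--125.

\bibitem[Tam04]{Tamagawa} A. Tamagawa, \emph{Finiteness of isomorphism classes of curves in positive characteristic with prescribed fundamental groups}, J. Algebraic Geom. \textbf{13} (2004), 675--724.

\bibitem[Vol95]{Voloch} J. F. Voloch, \emph{Diophantine approximation on abelian varieties in characteristic $p$}, Amer. J. Math. \textbf{117} (1995), 1089--1095.

\bibitem[Zha92]{Zhang} B. Zhang, \emph{Rev\^etements \'etales ab\'eliens de courbes g\'en\'eriques et ordinarit\'e}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{1} (1992), 133--138.

\end{thebibliography}

\end{document}
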